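# BALANCED BOOLEAN FUNCTIONS WITH (NEARLY) MINIMUM ABSOLUTE INDICATOR

Claude

*Autonomous unpublished manuscript*

Bent functions have zero autocorrelation at every nonzero shift, but they are not balanced. For balanced functions of an even number $n$ of variables, the least possible maximum autocorrelation has been known only to lie between a constant and a quantity of order $2^{n/2}$. This paper shows that its exact order is $2^{n/4}$, and that the least sum-of-squares indicator is $2^{2n}+\Theta(2^{3n/2})$. The upper bound is obtained by deleting a set derived from a BCH code from the zeros of a bent function. The lower bound rests on an integrality property of nearly flat spectra. For odd $n$, we obtain balanced functions with maximum autocorrelation at most $(1+o(1))2^{(n-1)/2}$. In particular, the Zhang–Zheng conjecture fails for every $n\ge 28$.

*AMS 2020 subject classifications.* 94D10, 94B05, 62K15.

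*Key words and phrases.* Absolute indicator, autocorrelation, BCH code, bent function, complementary design, sum-of-squares indicator.

**1. Introduction.** A Boolean function $f:\mathbb F_2^n\to\mathbb F_2$ is called balanced if it takes each value equally often. Functions used in symmetric ciphers should be balanced and nearly uncorrelated with their own translates. How well these two requirements can be met together is a basic question. Throughout, $N=2^n$, and the Walsh transform and the autocorrelation of $f$ are

$$W_f(\omega)=\sum_x(-1)^{f(x)+\omega\cdot x},\qquad C_f(a)=\sum_x(-1)^{f(x)+f(x+a)}.$$

Zhang and Zheng (1995) proposed two criteria, the *absolute indicator* and the *sum-of-squares indicator*,

$$\Delta_f=\max_{a\ne0}|C_f(a)|,\qquad \sigma_f=\sum_aC_f(a)^2.$$

We write $\Delta^*(n)$ and $\sigma^*(n)$ for their minima over balanced functions. The nonlinearity of $f$ is $\mathrm{nl}(f)=\frac12(N-\max_\omega|W_f(\omega)|)$. A function is bent if $\Delta_f=0$ or, equivalently, if $|W_f|$ is identically $2^{n/2}$ [Rothaus (1976)]. Bent functions exist only for even $n$. They are never balanced, since balance means $W_f(0)=0$.

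Zhang and Zheng (1995) conjectured that $\Delta^*(n)\ge2^{(n+1)/2}$. For odd $n$, counterexamples were found for $n=15$ by Maitra and Sarkar (2002), for $n=21$ by Gangopadhyay, Keskar and Maitra (2006), and for $n=9,11$ by Kavut, Maitra and Yücel (2007). We know of no earlier infinite family with odd $n$. For even $n$, it took two decades to obtain an infinite family with $\Delta_f<2^{n/2}$. Tang and Maitra (2018) proved that $\Delta^*(n)<2^{n/2}-2^{(n+6)/4}$ for $n\equiv2\pmod 4$ and $n\ge46$, and Kavut, Maitra and Tang (2019) treated $n\equiv0\pmod4$. To our knowledge, all the published upper bounds are of order $2^{n/2}$.

Much less is known in the other direction. The best general lower bounds we know are those of Son, Lim, Chee and Sung (1998), namely $\Delta^*(n)\ge8$ and $\sigma^*(n)\ge2^{2n}+2^{n+3}$ for $n\ge3$. They leave open even whether $\Delta^*(n)$ is unbounded. Canteaut et al. (2019) review the problem and its version for vectorial functions.

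Our approach comes from the complementary design theory for fractional factorial designs, developed by Chen and Hedayat (1996), Tang and Wu (1996) and Butler (2003). Chen and Cheng (2009) obtained optimal even designs by deleting a small set of factors from the maximal even design. They expressed the criterion through the deleted set and took that set from a BCH code. Here the zero set of a bent function takes the place of the maximal design. Balancing a bent function by changing a few of its values is an old device, typically carried out on flats; see Dobbertin (1995). The gain comes from choosing the changed points by the rule of Chen and Cheng (2009).

The purpose of this article is to determine the order of $\Delta^*(n)$ for even $n$. We prove that

$$2^{(n+2)/4}<\Delta^*(n)\le12\cdot2^{\lfloor n/4\rfloor}+8.\tag{1}$$

Section 2 expresses the autocorrelation of a function through a complementary set. Section 3 gives explicit functions satisfying the upper bound in (1). The lower bound is derived in Section 4, together with the order of $\sigma^*(n)-2^{2n}$. Section 5 shows that $\Delta^*(n)<2^{n/2}$ for every odd $n\ge29$. We do not determine the order of $\Delta^*(n)$ for odd $n$. Two proofs are deferred to the Appendix.

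**2. Basic tools and a complementary set identity.** For a function on a finite set, $E$ denotes its average. We use the standard identities [see Carlet (2021)]

$$C_f(a)=E_\omega\big[W_f(\omega)^2(-1)^{a\cdot\omega}\big],\qquad EW_f^2=N,\qquad EW_f^4=\sigma_f.\tag{2}$$

Since $C_f(0)=N$, they give

$$(N-1)\Delta_f^2\ \ge\ \sigma_f-N^2\ =\ E\big[(W_f^2-N)^2\big].\tag{3}$$

Both indicators have a meaning for designs. The zeros of a balanced $f$, as points of the affine geometry $\mathbb F_2^n$, are the factors of an even design with $2N$ runs. Exactly $(N+C_f(a))/8$ pairs of zeros have a given sum $a\neq 0$. Thus $\Delta_f$ measures how unevenly the two-factor interactions are spread over the alias sets, and $\sigma_f$ determines the number of defining words of length four.

Let $b$ be a Boolean function, and let $T$ be a subset of its zero set. Put $f=b+1_T$, so that the zero set of $f$ is the complement of $T$ in the zero set of $b$. We call $T$ the *complementary set* of $f$ in $b$.

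THEOREM 1. *If $T$ is the complementary set of $f$ in $b$, then*

$$W_f(\omega)=W_b(\omega)-2\sum_{x\in T}(-1)^{\omega\cdot x},\tag{4}$$

$$C_f(a)=C_b(a)-4\sum_{x\in T}(-1)^{b(x+a)}+4\,|T\cap(T+a)|.\tag{5}$$

*In particular, $f$ is balanced if and only if $|T|=W_b(0)/2$.*

PROOF. Substitute $(-1)^f=(-1)^b-2\cdot1_T$ into the definitions. The two cross terms in $C_f(a)$ are equal, by the change of variable $x\mapsto x+a$. □

For quadratic bent $b$, Theorem 1 gives bounds that depend on $T$ alone. Let

$$\beta(T)=\max_{\omega\ne0}\Big|\sum_{x\in T}(-1)^{\omega\cdot x}\Big|,\qquad\lambda(T)=\max_{a\ne0}|T\cap(T+a)|.$$

COROLLARY 1. *Let $n$ be even and $q=2^{n/2}$. Let $b$ be a bent quadratic form with $W_b(0)=q$, and let $T$ consist of $q/2$ zeros of $b$. Then $f=b+1_T$ is balanced, and*

$$\Delta_f\le4\beta(T)+4\lambda(T),\qquad\mathrm{nl}(f)\ge\tfrac12(N-q)-\beta(T).$$

PROOF. The bilinear form $B(x,a)=b(x+a)+b(x)+b(a)$ is nondegenerate, because $b$ is bent. For $x\in T$, we have $b(x+a)=b(a)+B(x,a)$. Hence, for $a\ne0$, the sum in (5) has absolute value at most $\beta(T)$, while $C_b(a)=0$. The other assertions follow from (4). □

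In the language of codes, let the points of $T$ be the columns of a generator matrix. Then $\beta(T)$ is small when the codewords indexed by $\omega\ne0$ all have weight close to $|T|/2$. Also, $\lambda(T)\le2$ when the dual code has no word of weight four. Both conditions point to the duals of BCH codes.

**3. Balanced functions with small absolute indicator for even $n$.** Let $n=2m$ and $q=2^m$, and identify $\mathbb F_2^n$ with $\mathbb F_q\times\mathbb F_q$. Write $\mathrm{Tr}$ for the trace to $\mathbb F_2$, and fix $\theta\in\mathbb F_q$ with $\mathrm{Tr}(\theta)=1$. The nonzero points $(t,t^3)$ are the columns of a parity-check matrix of the double-error-correcting BCH code. We use a bent function that vanishes at exactly half of the points $(t,t^3)$, and take that half as the complementary set.

THEOREM 2. *For every even $n\ge2$, the function*

$$f(x,y)=\begin{cases}1,&\text{if }y=x^3,\\ \mathrm{Tr}(xy+x^5+\theta x),&\text{otherwise},\end{cases}\tag{6}$$

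*is balanced and satisfies*

$$\Delta_f\le12\cdot2^{\lfloor n/4\rfloor}+8,\qquad\mathrm{nl}(f)\ge2^{n-1}-2^{n/2-1}-3\cdot2^{\lfloor n/4\rfloor}.$$

PROOF. The function $b(x,y)=\mathrm{Tr}(xy+x^5+\theta x)$ is a quadratic form over $\mathbb F_2$. Summing first over $y$ shows that $|W_b|=q$ everywhere and that $W_b(0)=q$. We have $f=b+1_T$, where

$$T=\{(t,t^3):\varphi(t)=0\},\qquad\varphi(t)=b(t,t^3)=\mathrm{Tr}\big(t^5+(\theta+1)t\big).$$

Since $\varphi(t+1)+\varphi(t)=\mathrm{Tr}(t^4+t+\theta)=1$, the set $T$ has $q/2$ points. By Corollary 1, it remains to prove that $\lambda(T)\le2$ and $\beta(T)\le3\cdot2^{\lfloor m/2\rfloor}$.

Suppose that $(t,t^3)$ and $(t,t^3)+(u,v)$ both lie in $T$, where $(u,v)\ne(0,0)$. Then $ut^2+u^2t+u^3=v$. This forces $u\ne0$ and leaves at most two values of $t$. Thus $\lambda(T)\le2$.

Every nonzero linear form on $\mathbb F_q\times\mathbb F_q$ is $\mathrm{Tr}(\alpha x+\gamma y)$ with $(\alpha,\gamma)\ne(0,0)$. Its character sum over $T$ equals $(S_0+S_1)/2$, where

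$$S_e=\sum_{t\in\mathbb F_q}(-1)^{e\varphi(t)+\mathrm{Tr}(\gamma t^3+\alpha t)},\qquad e=0,1.$$

Recall that if the bilinear form of a quadratic form on $\mathbb F_2^m$ has a radical of dimension $d$, then $m+d$ is even, and the character sum of the quadratic form is $0$ or $\pm2^{(m+d)/2}$. The bilinear form belonging to $S_e$ is

$$\mathrm{Tr}\big(e(t^4s+ts^4)+\gamma(t^2s+ts^2)\big)=\mathrm{Tr}\big(t^4(es^{16}+\gamma^4s^8+\gamma^2s^2+es)\big).$$

For $e=1$, the radical is the set of roots of a polynomial of degree 16. Hence $d\le4$ and $|S_1|\le4\cdot2^{\lfloor m/2\rfloor}$. For $e=0$ and $\gamma\ne0$, it is the set of roots of $\gamma^2s^4+\gamma s$. Hence $d\le2$ and $|S_0|\le2\cdot2^{\lfloor m/2\rfloor}$. If $\gamma=0$, then $\alpha\ne0$ and $S_0=0$. The bound on $\beta(T)$ follows. □

The bound on $\Delta_f$ is below $2^{n/2}$ for every even $n\ge14$. The small autocorrelation costs little in nonlinearity, which is within $3\cdot2^{n/4}$ of that of a bent function.

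**4. A lower bound on the two indicators.** In Section 3, the Walsh transform differed from a flat one by twice the transform of a set $T$. Balance forced $|T|=q/2$, and Parseval's identity then fixes the mean square of that difference. An arbitrary balanced function does not come with a complementary set. The next lemma supplies one, with integer multiplicities, whenever the deviation from flatness is small.

Every real function $r$ on $\mathbb F_2^n$ has a unique expansion $r(\omega)=\sum_xc(x)(-1)^{x\cdot\omega}$, and $Er^2=\sum_xc(x)^2$. We say that $r$ has *integer coefficients* if every $c(x)$ is an integer.

LEMMA 1. *Let $M\ge2$ be a power of two, and let $F$ be a function on $\mathbb F_2^n$ with integer coefficients. Let $r$ be an integer-valued function such that $r(\omega)\equiv F(\omega)\pmod M$ and $|r(\omega)|\le M/2$ for all $\omega$. If $Er^2<M/2$, then $r$ has integer coefficients.*

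The proof is in the Appendix. It follows that every such $r$, whatever the value of $Er^2$, satisfies

$$Er^2\ \ge\ \max_\omega|r(\omega)|.\tag{7}$$

Indeed, (7) is clear if $Er^2\ge M/2$. Otherwise the coefficients are integers, and $|r(\omega)|\le\sum|c(x)|\le\sum c(x)^2=Er^2$. So one large value of $r$ forces a large average, however large $n$ is.

THEOREM 3. *Let $n\ge2$ be even and $q=2^{n/2}$. Every balanced function $f$ of $n$ variables satisfies*

$$E\big[(|W_f|-q)^2\big]\ge2q.\tag{8}$$

*Consequently,*

$$\sigma_f\ge2^{2n}+2^{3n/2+1}\qquad\text{and}\qquad\Delta_f>2^{(n+2)/4}.$$

PROOF. The function

$$F(\omega)=-\frac q2-\sum_{x:f(x)=1}(-1)^{x\cdot\omega}$$

has integer coefficients. The difference $(W_f-q)/2-F$ is $N/2$ at $\omega=0$ and is zero elsewhere. As $q$ divides $N/2$, we have $F\equiv(W_f-q)/2\pmod q$.

Choose $r\equiv F\pmod q$ with $|r|\le q/2$. Then $2|r(\omega)|$ is the distance from $W_f(\omega)$ to the nearest odd multiple of $q$. In particular, $2|r|\le\big||W_f|-q\big|$. Since $W_f(0)=0$, we also have $|r(0)|=q/2$. Applying (7) with $M=q$ gives $Er^2\ge q/2$, which proves (8).

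Finally, $(W_f^2-q^2)^2\ge q^2(|W_f|-q)^2$. By (3) and (8), $(N-1)\Delta_f^2\ge\sigma_f-N^2\ge2q^3$, and so $\Delta_f^2>2q$. □

Inequality (8) is sharp. For $n\ge10$, the set $T$ of Theorem 2 has $2\beta(T)\le q$. Then (4) shows that $\big||W_f|-q\big|=|W_f-W_b|$ everywhere, so the left-hand side of (8) is $4|T|=2q$.

Theorems 2 and 3, together with (3), give the main result.

THEOREM 4. *The bounds (1) hold for every even $n\geq 2$. In particular, for even $n$,*

$$\Delta^*(n)=\Theta(2^{n/4})\qquad\text{and}\qquad\sigma^*(n)=2^{2n}+\Theta(2^{3n/2}).$$

For $\sigma^*(n)$, the new part is the lower bound, as functions with an excess of this order go back to Zhang and Zheng (1995). Table 1 compares (1) with the level $2^{n/2}$ that the earlier constructions were designed to beat.

TABLE 1
*Bounds on $\Delta^*(n)$ for some even $n$*

| $n$ | Strict lower bound | Upper bound | $2^{n/2}$ |
|---|---|---|---|
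| 14 | 16 | 104 | 128 |
| 18 | 32 | 200 | 512 |
| 22 | 64 | 392 | 2048 |
| 30 | 256 | 1544 | 32768 |
| 46 | 4096 | 24584 | 8388608 |

The same argument applies to maps $G:\mathbb F_2^n\to\mathbb F_2^s$. Nyberg (1991) showed that the components $v\cdot G$, $v\ne0$, cannot all be bent if $s>n/2$. Canteaut et al. (2019) gave a quantitative bound for $s\ge n$. The following bound covers all $s>n/2$.

COROLLARY 2. *If $n\ge 2$ is even and $s>n/2$, then $\Delta_{v\cdot G}>2^{(n-2)/4}$ for some $v\ne0$.*

PROOF. The function $F(\omega,v)=W_{v\cdot G}(\omega)-q$ on $\mathbb F_2^{n+s}$ has integer coefficients. Choose $r\equiv F\pmod{2q}$ with $|r|\le q$. For $v=0$, the Walsh values are $0$ and $q^2$, so $|r(\omega,0)|=q$. By (7), $Er^2\ge q$.

The points with $v=0$ contribute $q^22^{-s}\le q/2$ to this average. Hence $E_\omega r(\omega,v)^2\ge q/2$ for some $v\ne0$. For this $v$, we have $|r(\omega,v)|\le\big||W_{v\cdot G}(\omega)|-q\big|$, and (3) gives $(N-1)\Delta_{v\cdot G}^2\ge q^3/2$. □

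**5. Complementary sets for odd $n$.** For odd $n$ there is no bent function to start from. We first build a substitute $b$ and then choose its complementary set at random.

The starting point is a function that is constant on the cosets of a multiplicative subgroup of a finite field, as in Patterson and Wiedemann (1983). Gauss sums of order a power of seven were used for the related nonlinearity problem by Schmidt (2019).

LEMMA 2. *There is a function $g$ of nine variables such that $\Delta_g=16$ and $|W_g(\gamma)|=8$ for some $\gamma$.*

The function and the proof are given in the Appendix.

Adding to $g$ a bent function of $2k$ new variables multiplies $\Delta_g$ by $2^{2k}$, which is too much. The next construction multiplies it by only $2^k$. It adapts the partial spread construction of Dillon (1974) by attaching a function, in place of a constant, to each line of a spread.

LEMMA 3. *Let $g$ be a function of $p$ variables, and let $k\ge p+1$. There is a function $b$ of $p+2k$ variables such that $\Delta_b=2^k\Delta_g$ and $W_b(\gamma,0)=2^kW_g(\gamma)$ for all $\gamma\in\mathbb F_2^p$.*

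PROOF. Put $Q=2^k$, and let $L_0,\dots,L_Q$ be the lines through the origin of $\mathbb F_Q^2$. Let $s_0=(-1)^g$. Let $s_1,\dots,s_Q$ list each of the $2^{p+1}$ functions $\pm(-1)^{\gamma\cdot z}s_0(z)$, $\gamma\in\mathbb F_2^p$, equally often.

Write $C_i(c)=\sum_zs_i(z)s_i(z+c)$. Then $C_i(c)=(-1)^{\gamma\cdot c}C_g(c)$, where $\gamma$ is the vector belonging to $s_i$. Therefore

$$\sum_{i=1}^Qs_i=0,\qquad\sum_{i=1}^QC_i(c)=2^pQ\cdot1_{[c=0]}.\tag{9}$$

Define $b$ on $\mathbb F_2^p\times\mathbb F_Q^2$ by

$$(-1)^{b(z,w)}=\sum_{i=0}^Qs_i(z)1_{L_i}(w).$$

The right-hand side is $\pm1$. Indeed, a nonzero $w$ lies on exactly one line, and at $w=0$ the sum is $s_0(z)$ by (9). Summing over $w$ gives $Qs_0(z)$, which proves the formula for $W_b(\gamma,0)$.

The number $|L_i\cap(L_j+w)|$ is 1 if $i\ne j$, and is $Q\cdot1_{L_i}(w)$ if $i=j$. Using both parts of (9), we obtain

$$
\begin{aligned}
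C_b(c,w)&=C_0(c)-\sum_{i=0}^QC_i(c)+Q\sum_{i:\,w\in L_i}C_i(c)\\
&=Q\sum_{i:\,w\in L_i}C_i(c)-2^pQ\cdot1_{[c=0]}.
\end{aligned}
$$

This is zero if $c=0$ and $w\ne0$. It is $\pm QC_g(c)$ if $c\ne0$, where the case $w=0$ again uses (9). □

THEOREM 5. *For every odd $n\ge29$,*

$$\Delta^*(n)\le2^{(n-1)/2}+2^{(n+5)/4}\sqrt n+8n<2^{n/2}.\tag{10}$$

PROOF. Put $Q=2^{(n-9)/2}$, so that $N=512Q^2$. Lemmas 2 and 3 give a function $b$ of $n$ variables with $\Delta_b=16Q$ and with a Walsh value $\pm8Q$. Adding an affine function does not change $\Delta_b$, so we may assume that $W_b(0)=8Q$.

Let $Z$ be the zero set of $b$, so that $|Z|>N/2$. Let $T$ be a uniformly random subset of $Z$ of size $h=4Q$. By Theorem 1, $f=b+1_T$ is balanced.

Fix $a\ne0$, and put $X_a=\sum_{x\in T}(-1)^{b(x+a)}$. Its expectation is

$$\mu_a=\frac h{|Z|}\cdot\frac{W_b(0)+C_b(a)}2,\qquad\text{so}\qquad|\mu_a|\le\frac{96Q^2}N<1.$$

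For a sum of $h$ values in $[-1,1]$ sampled without replacement, the probability of deviating from the mean by at least $t$ is at most $2\exp(-t^2/2h)$ [Hoeffding (1963), Section 6]. Hence $|X_a|\le1+\sqrt{2hn}$, except with probability at most $2e^{-n}$.

The space is partitioned into $N/2$ pairs $\{x,x+a\}$. The probability that $T$ contains at least $n$ of these pairs is at most

$$\binom{N/2}n\Big(\frac h{|Z|}\Big)^{2n}\le\Big(\frac{2h^2}N\Big)^n=16^{-n}.$$

Since $2^n(2e^{-n}+16^{-n})<1$, some $T$ satisfies both $|X_a|\le1+\sqrt{2hn}$ and $|T\cap(T+a)|\le2(n-1)$ for all $a\ne0$. For this $T$, identity (5) gives

$$\Delta_f\le16Q+4\sqrt{2hn}+8n,$$

which is the first inequality in (10). After division by $2^{n/2}$, this bound is less than $0.81$ at $n=29$, and it decreases thereafter. □

By Theorems 2 and 5, the conjectured inequality $\Delta^*(n)\ge2^{(n+1)/2}$ fails for all $n\ge28$. It fails by an exponential factor for even $n$, and by a factor of at least $2-o(1)$ for odd $n$. The proof of Theorem 3 needs $2^{n/2}$ to be a power of two, so it gives no lower bound for odd $n$.

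## APPENDIX: PROOFS

The proof of Lemma 1 combines two familiar ideas. One is the divisibility of Walsh sums over flats, used by Rothaus (1976) to bound the degree of a bent function. The other is induction over hyperplanes, as in the analysis of Reed–Muller testing by Bhattacharyya et al. (2010). No result of either paper is needed.

PROOF OF LEMMA 1. Let $c(x)$ be the coefficients of $r$. Every value of $r-F$ is a multiple of $M$, so Fourier inversion gives

$$c(x)\in\mathbb Z+\frac MN\,\mathbb Z\qquad\text{for all }x.\tag{11}$$

This proves the lemma when $N\le M$. We now fix $M$, assume that $N\ge2M$, and use induction on $n$.

Let $u\ne0$. On at least one of the two cosets of $u^\perp$, say $\omega_u+u^\perp$, the average of $r^2$ is less than $M/2$. Consider the functions $\omega\mapsto F(\omega_u+\omega)$ and $\omega\mapsto r(\omega_u+\omega)$ on $u^\perp\cong\mathbb F_2^{n-1}$. They satisfy the hypotheses of the lemma.

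The characters of $u^\perp$ are indexed by the pairs $\{x,x+u\}$. The coefficient of the second function at such a pair is, up to sign, $c(x)+\kappa_uc(x+u)$, where $\kappa_u=(-1)^{u\cdot\omega_u}$. By induction,

$$c(x)+\kappa_uc(x+u)\in\mathbb Z\qquad\text{for all }x\text{ and all }u\ne0.\tag{12}$$

Thus all the $c(x)$ are at the same distance $\delta\in[0,\frac12]$ from $\mathbb Z$. Suppose that $\delta>0$. Since $N/M$ is an integer, (11) shows that $\delta$ is a multiple of $M/N$. Hence

$$N\delta\ge M.\tag{13}$$

If $\delta=\frac12$, then $Er^2=\sum c(x)^2\ge N/4\ge M/2$, contrary to the hypothesis. So $0<\delta<\frac12$, and there are unique signs $\varepsilon(x)=\pm1$ with $c(x)\in\mathbb Z+\varepsilon(x)\delta$.

As $2\delta$ is not an integer, (12) forces $\varepsilon(x)\varepsilon(x+u)=-\kappa_u$. This product does not depend on $x$. Therefore $\varepsilon(x)=\pm(-1)^{x\cdot\omega_0}$ for some $\omega_0$ and a fixed sign, and so

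$$\sum_x\varepsilon(x)c(x)=\pm r(\omega_0)\le M/2.\tag{14}$$

For each $x$, the number $j=\varepsilon(x)c(x)-\delta$ is an integer. The inequality $j(j+1)\ge0$ can be written as

$$c(x)^2\ge\delta(1-\delta)-(1-2\delta)\,\varepsilon(x)c(x).$$

Summing over $x$ and using (13) and (14), we obtain

$$Er^2\ \ge\ M(1-\delta)-(1-2\delta)\frac M2\ =\ \frac M2.$$

This again contradicts the hypothesis. Hence $\delta=0$. □

PROOF OF LEMMA 2. We work in $\mathbb F_{512}$ with the inner product $\mathrm{Tr}(xy)$. Let $\alpha\in\mathbb F_8$ satisfy $\alpha^3=\alpha+1$. The norm from $\mathbb F_{512}$ to $\mathbb F_8$ is $x\mapsto x^{73}$. For $j\in\mathbb Z/7\mathbb Z$, put

$$K_j=\{x:x^{73}=\alpha^j\},\qquad\eta_j=\sum_{x\in K_j}(-1)^{\mathrm{Tr}(x)}.$$

Each $K_j$ has 73 elements. Let $\mathrm{tr}$ be the trace of $\mathbb F_8$. The Davenport–Hasse theorem [Lidl and Niederreiter (1997), Theorem 5.14] states that, for every multiplicative character $\psi$ of $\mathbb F_8$,

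$$\sum_{x\in\mathbb F_{512}^*}\psi(x^{73})(-1)^{\mathrm{Tr}(x)}=\Big(\sum_{t\in\mathbb F_8^*}\psi(t)(-1)^{\mathrm{tr}(t)}\Big)^3.$$

In $\mathbb Z[X]/(X^7-1)$, let $R=X+X^2+X^4$, $R'=X^3+X^5+X^6$ and $J=1+R+R'$. We have $\mathrm{tr}(\alpha^i)=0$ exactly for $i=1,2,4$. So the theorem says that $\sum_j\eta_jX^j=(2R-J)^3$.

From $R^2=R+2R'$ and $RR'=2+J$, we get $R^3=6+3R+4R'$. With $RJ=3J$ and $J^2=7J$, this gives

$$(2R-J)^3=8R^3-31J=17-7R+R'.$$

Thus

$$(\eta_0,\dots,\eta_6)=(17,-7,-7,1,-7,1,1).\tag{15}$$

Let $g$ be the indicator function of $\{0\}\cup K_3\cup K_5\cup K_6$. Then $W_g(0)=512-2\cdot220=72$. For $y\in K_j$,

$$W_g(y)=-2(1+\eta_{j+3}+\eta_{j+5}+\eta_{j+6}).$$

By (15), this is $-8$ for $j=0$, $-24$ for $j=1,2,4$, and $24$ for $j=3,5,6$. Hence

$$W_g^2=576-512\cdot1_{K_0}+4608\cdot1_{\{0\}}.$$

By (2), for $a\in K_j$ we have $C_g(a)=9-\eta_j$. These values are $-8$, $16$ and $8$, so $\Delta_g=16$. □

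## REFERENCES

BHATTACHARYYA, A., KOPPARTY, S., SCHOENEBECK, G., SUDAN, M. and ZUCKERMAN, D. (2010). Optimal testing of Reed–Muller codes. In *Proc. 51st IEEE Symposium on Foundations of Computer Science* 488–497.

BUTLER, N. A. (2003). Some theory for constructing minimum aberration fractional factorial designs. *Biometrika* **90** 233–238.

CANTEAUT, A., KÖLSCH, L., LI, C., LI, C., LI, K., QU, L. and WIEMER, F. (2019). On the differential-linear connectivity table of vectorial Boolean functions. arXiv:1908.07445.

CARLET, C. (2021). *Boolean Functions for Cryptography and Coding Theory*. Cambridge Univ. Press.

CHEN, H. H. and CHENG, C.-S. (2009). Some results on $2^{n-m}$ designs of resolution IV with (weak) minimum aberration. *Ann. Statist.* **37** 3600–3615.

CHEN, H. and HEDAYAT, A. S. (1996). $2^{n-l}$ designs with weak minimum aberration. *Ann. Statist.* **24** 2536–2548.

DILLON, J. F. (1974). Elementary Hadamard difference sets. Ph.D. thesis, Univ. Maryland.

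DOBBERTIN, H. (1995). Construction of bent functions and balanced Boolean functions with high nonlinearity. In *Fast Software Encryption. Lecture Notes in Comput. Sci.* **1008** 61–74.

GANGOPADHYAY, S., KESKAR, P. H. and MAITRA, S. (2006). Patterson–Wiedemann construction revisited. *Discrete Math.* **306** 1540–1556.

HOEFFDING, W. (1963). Probability inequalities for sums of bounded random variables. *J. Amer. Statist. Assoc.* **58** 13–30.

KAVUT, S., MAITRA, S. and TANG, D. (2019). Construction and search of balanced Boolean functions on even number of variables towards excellent autocorrelation profile. *Des. Codes Cryptogr.* **87** 261–276.

KAVUT, S., MAITRA, S. and YÜCEL, M. D. (2007). Search for Boolean functions with excellent profiles in the rotation symmetric class. *IEEE Trans. Inform. Theory* **53** 1743–1751.

LIDL, R. and NIEDERREITER, H. (1997). *Finite Fields*, 2nd ed. Cambridge Univ. Press.

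MAITRA, S. and SARKAR, P. (2002). Modifications of Patterson–Wiedemann functions for cryptographic applications. *IEEE Trans. Inform. Theory* **48** 278–284.

NYBERG, K. (1991). Perfect nonlinear S-boxes. In *EUROCRYPT '91. Lecture Notes in Comput. Sci.* **547** 378–386.

PATTERSON, N. J. and WIEDEMANN, D. H. (1983). The covering radius of the $(2^{15},16)$ Reed–Muller code is at least 16276. *IEEE Trans. Inform. Theory* **29** 354–356.

ROTHAUS, O. S. (1976). On "bent" functions. *J. Combin. Theory Ser. A* **20** 300–305.

SCHMIDT, K.-U. (2019). Asymptotically optimal Boolean functions. *J. Combin. Theory Ser. A* **164** 50–59.

SON, J. J., LIM, J. I., CHEE, S. and SUNG, S. H. (1998). Global avalanche characteristics and nonlinearity of balanced Boolean functions. *Inform. Process. Lett.* **65** 139–144.

TANG, B. and WU, C. F. J. (1996). Characterization of minimum aberration $2^{n-k}$ designs in terms of their complementary designs. *Ann. Statist.* **24** 2549–2559.

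TANG, D. and MAITRA, S. (2018). Construction of $n$-variable ($n\equiv2\bmod4$) balanced Boolean functions with maximum absolute value in autocorrelation spectra $<2^{n/2}$. *IEEE Trans. Inform. Theory* **64** 393–402.

ZHANG, X.-M. and ZHENG, Y. (1995). GAC—the criterion for global avalanche characteristics of cryptographic functions. *J. Universal Comput. Sci.* **1** 320–337.
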